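# Multiplicative noise and the divergence of the shear viscosity at the Ising critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model H describes the dynamics of a fluid near a critical endpoint. We study this theory in three dimensions, with multiplicative noise, without using perturbation theory or a Gaussian free energy. We show that a bounded field dependence of the bare transport coefficients changes the physical viscosity and the integrated relaxation times by at most a constant factor. For equilibrium fluctuations given by a scaling limit of the critical Ising model, we prove that the viscosity at scale $\ell$ grows at least as $\exp(c\sqrt{\ln\ell/\ln\ln\ell})$, faster than any power of $\ln\ell$. On a positive fraction of all scales, order parameter fluctuations outlive the Kawasaki time $\ell^3$ by the same factor. The static input consists of established correlation inequalities. Our bounds are weaker than the expected power laws.

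## 1 Introduction

The search for a critical point of QCD in heavy ion collisions requires a theory of how critical fluctuations relax. The slow variables are a conserved order parameter and the transverse momentum density, and the corresponding stochastic theory is model H [1, 2]. In Kawasaki's mode coupling approximation a fluctuation of size $\ell$ decays in a time of order $\eta\ell^3/T$, so that the dynamic exponent is $z=3$ [3]. Inserting this rate into the stress correlation function gives a viscosity that grows as the logarithm of the correlation length $\xi$ [4]. Self-consistent mode coupling [5] and the $\epsilon$ expansion [6, 7] replace the logarithm by a power $\xi^{x_\eta}$, with $x_\eta\simeq0.05$–$0.07$ and $z=3+x_\eta$.

More recently, these exponents have been computed with the functional renormalization group [8, 9] and in simulations [10]. The simulations give $z=3.013(58)$, which is compatible with the Kawasaki value. Chao and Schäfer [11] studied multiplicative noise, which arises because the conductivity and viscosity depend on the fluctuating order parameter. They found that at one loop it changes neither the Kawasaki function nor the leading renormalization of the viscosity.

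The critical point in three dimensions has no small parameter, and this leaves two questions. The first is whether multiplicative noise remains unimportant beyond one loop. The second is whether the weak divergence of the viscosity, and the resulting failure of Kawasaki scaling, are properties of the full theory. We know of no previous proof that the shear viscosity diverges at an Ising critical point.

In this paper we answer both questions. We use variational bounds on the resolvent of the dynamics, a method developed for systems with product or Gaussian equilibrium measures [12–14]. Our comparison of different noise terms is in the spirit of [15]. The trial function lowers the dissipation by a fixed factor at each of many separated scales. This idea goes back to the differential theory of suspensions [16], and it has been used in rigorous work on diffusion in multiscale random media [17]. The new element is a construction that needs only correlation inequalities for the equilibrium distribution.

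The paper is organized as follows. Section 2 defines the model and states the results, and Section 3 derives the variational bounds. Sections 4 and 5 study static correlations and their response to shear. In Sections 6 and 7 we bound the viscosity and the relaxation of the order parameter. The appendix verifies our static assumptions for the Ising model.

## 2 Model H with multiplicative noise

We set the temperature and the enthalpy density to one. The equations of motion in a periodic box of side $L$ are
$$
\begin{aligned}
\partial_t\psi&=-\pi\cdot\nabla\psi+\nabla\cdot[\kappa(\psi)\nabla\mu]+\theta,\\
\partial_t\pi&=-\pi\cdot\nabla\pi+\mu\nabla\psi+\nabla_j[\eta(\psi)\nabla_j\pi]+\theta_\pi ,
\end{aligned}\tag{2.1}
$$
where $\mu=\delta\mathcal F/\delta\psi$ and $\mathcal F=\mathcal F[\psi]+\frac12\int\pi^2$. Both equations are projected on the Fourier modes $0<|p|\le2$, and $\pi$ is transverse. The free energy is smooth and translation invariant. It grows at least quadratically at large fields, where its gradient is $o(\mathcal F)$.

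The functions $\kappa$ and $\eta$ are smooth, with $0<\kappa_-\le\kappa\le\kappa_+$ and $0<\eta_-\le\eta\le\eta_+$. The linear functions used in [11] are not positive, and must be saturated at large $\psi$ to define a non-perturbative theory.

The noise and its discretization are fixed by the fluctuation-dissipation relation. Explicitly, the generator of the dynamics is $\mathcal L=\mathcal S+\mathcal A$. The operator $\mathcal A$ is the derivative along the three reversible terms in equ. (2.1). These terms conserve $\mathcal F$ and phase space volume, so $\mathcal A$ is anti-symmetric with respect to the equilibrium distribution $e^{-\mathcal F}$. The symmetric part is defined by $-\langle X\mathcal SY\rangle=\mathcal E(X,Y)$, with
$$
\mathcal E(X,Y)=\int d^3x\,\Big\langle\kappa(\psi)\,\nabla\frac{\delta X}{\delta\psi}\cdot\nabla\frac{\delta Y}{\delta\psi}+\eta(\psi)\,\nabla_j\frac{\delta X}{\delta\pi_i}\,\nabla_j\frac{\delta Y}{\delta\pi_i}\Big\rangle .\tag{2.2}
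$$

We assume that as $L\to\infty$ each equal-time $n$-point function of $\psi$ stays uniformly bounded and converges. The limit is a stationary random field with zero mean, cubic symmetry, and Fourier modes $|p|\le1$. We write $\|X\|_p=\langle|X|^p\rangle^{1/p}$ and
$$
G(x)=\langle\psi(x)\psi(0)\rangle,\qquad \chi(\ell)=\int_{|x|\le\ell}G,\qquad s(\ell)^2=\chi(\ell)/\ell^3 ,
$$
and normalize $\chi(1)=1$. The limiting field has the following properties.

- **(S1)** Increasing functions of finitely many averages $\int g_i\psi$, with $g_i\ge0$, have non-negative covariance. In particular, $G\ge0$.
- **(S2)** For $g\ge0$ and $p\ge2$ we have $\|\int g\psi\|_p\le\sqrt p\,\|\int g\psi\|_2$.
- **(S3)** For $|x|\ge\ell\ge1$ we have $G(x)\le C_*\chi(\ell)/(\ell^2|x|)$.
- **(S4)** At some large scale $\xi$ we have $\chi(\xi)\ge c_*\xi^\gamma$, with $1<\gamma\le2$.

In the appendix we prove (S1)–(S4), for every $\xi\geq 1$, for a scaling limit of the critical three-dimensional Ising model.

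Let $\gamma'=(1+\gamma)/2$. We call a scale $\ell=2^j$ *regular* if $\chi(\ell)/\ell^{\gamma'}$ is at least as large as its value at all scales $2^i$ with $0\le i<j$. We will see that a positive fraction of the dyadic scales below $\xi$ is regular.

For a real observable $X$ we define
$$
R_\zeta[X]=\int_0^\infty dt\,e^{-\zeta t}\langle X(t)X(0)\rangle .
$$
The viscosity is measured by the response to a static force $b(x)=\ell^{-5/2}b_1(x/\ell)$. Here $b_1$ is a fixed transverse Schwartz function with Fourier support in $\frac12\le|p|\le1$, normalized by $\int b\cdot(-\nabla^2)^{-1}b=1$. We set
$$
U=\int b\cdot\pi,\qquad \frac1{\eta_R(\ell)}=\limsup_{L\to\infty}\,\limsup_{\zeta\to0}R_\zeta[U].\tag{2.3}
$$
Linearized hydrodynamics gives $\eta_R=\eta$. In general, $\eta_R$ is a harmonic average of the zero frequency viscosity over wave numbers of order $1/\ell$.

For the order parameter we fix an even Schwartz function $g\ge0$, with $\int g=1$ and Fourier support in the unit ball, and define
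$$
\Psi=\frac{\ell^{-3/2}}{s(\ell)}\int g(x/\ell)\psi(x),\qquad C_\ell(t)=\liminf_{L\to\infty}\frac{\langle\Psi(t)\Psi(0)\rangle}{\langle\Psi^2\rangle}.\tag{2.4}
$$

We can now state the results.

**Result 1.** Consider two theories with the same free energy, in which the ratios $\kappa'/\kappa$ and $\eta'/\eta$ lie between $1/\beta$ and $\beta$. Then, for every $L$, $\zeta>0$ and polynomial $X$,
$$
\beta^{-1}R_\zeta[X]\le R'_\zeta[X]\le\beta R_\zeta[X].\tag{2.5}
$$
This does not require (S1)–(S4). Every exponent defined by $\eta_R$, or by an integrated relaxation time, is therefore independent of multiplicative noise.

**Result 2.** Assume (S1)–(S4), and let $\Phi(\xi)=\exp\big(c\sqrt{\ln\xi/\ln\ln\xi}\,\big)$. For all sufficiently large $\xi$,
$$
\eta_R(\ell)\ge C^{-1}\Phi(\xi)\qquad\text{for all }\ell\ge\xi,\tag{2.6}
$$
$$
1-C_\ell(t)\le C\,\Phi(\xi)^{-1/2}\Big(1+\sqrt{t/\ell^3}\Big)\qquad\text{for all regular }\ell\ge\xi .\tag{2.7}
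$$

At the Ising critical point we can take $\xi=\ell$. Equ. (2.7) then says that the correlation function has not started to decay for $t\ll\ell^3\Phi(\ell)$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $C_*,c_*,\gamma,\kappa_+,\eta_-$ and the probe functions $b_1,g$.

## 3 Variational bounds

In this Section $L$ is finite. The function $H=(\zeta-\mathcal L)^{-1}X$ satisfies $R_\zeta[X]=\langle XH\rangle$ and
$$
\zeta\langle YH\rangle+\mathcal E(Y,H)+\langle(\mathcal AY)H\rangle=\langle YX\rangle,\qquad \zeta\langle H^2\rangle+\mathcal E(H,H)=R_\zeta[X].\tag{3.1}
$$
The integrations by parts are justified by inserting a smooth cutoff that depends on $\mathcal F/N$. It commutes with $\mathcal A$, and its gradient tends to zero uniformly as $N\to\infty$.

To prove Result 1, let $H'=(\zeta-\mathcal S'+\mathcal A)^{-1}X$, so that $\langle H'X\rangle=R'_\zeta$. We multiply the equation for $H$ by $H'$, multiply the equation for $H'$ by $H$, and subtract. The terms containing $\zeta$ and $\mathcal A$ cancel, leaving
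$$
R'_\zeta-R_\zeta=(\mathcal E-\mathcal E')(H',H).
$$
We have $|\kappa-\kappa'|\le(\beta^{1/2}-\beta^{-1/2})\sqrt{\kappa\kappa'}$, and similarly for $\eta$. The Cauchy-Schwarz inequality and equ. (3.1) give
$$
|R'_\zeta-R_\zeta|\le(\beta^{1/2}-\beta^{-1/2})\sqrt{R_\zeta R'_\zeta},
$$
which is equivalent to equ. (2.5).

For Result 2 we use polynomial trial functions $f[\psi]$. Let $\partial_vf$ be the derivative along $\delta\psi=-v\cdot\nabla\psi$, where $v$ is a transverse vector field. Then $\mathcal Af=\partial_\pi f$. For a linear functional $I(v)$ with $\psi$-dependent coefficients we define
$$
\|I\|_*^2=\Big\langle\sup_v\frac{|I(v)|^2}{\int|\nabla v|^2}\Big\rangle,\qquad \mathcal D(f)^2=\int\Big\langle\Big|\nabla\frac{\delta f}{\delta\psi}\Big|^2\Big\rangle .
$$
Since $\pi$ is Gaussian and independent of $\psi$, integration by parts gives $\langle I(\pi)H\rangle=\langle I(\delta H/\delta\pi)\rangle$. Therefore
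$$
|\langle I(\pi)H\rangle|\le\eta_-^{-1/2}\|I\|_*\,\mathcal E(H,H)^{1/2},\qquad|\mathcal E(f,H)|\le\kappa_+^{1/2}\mathcal D(f)\,\mathcal E(H,H)^{1/2}.\tag{3.2}
$$

Take $X=U$ and $Y=f$ in equ. (3.1), and note that $\langle fU\rangle=0$. This gives
$$
R_\zeta[U]=\langle(U-\mathcal Af)H\rangle-\mathcal E(f,H)-\zeta\langle fH\rangle .
$$
Applying equ. (3.2) and letting $\zeta\to0$, we obtain
$$
\eta_R^{-1/2}\le C\Big(\Big\|\int b\cdot v-\partial_vf\Big\|_*+\mathcal D(f)\Big).\tag{3.3}
$$

Next, let $\Psi_t=e^{t\mathcal L}\Psi$, which satisfies $\int_0^\infty\mathcal E(\Psi_t,\Psi_t)\,dt\le\langle\Psi^2\rangle/2$. For $Y=\Psi-f$ we have
$$
\partial_t\langle Y\Psi_t\rangle=-\mathcal E(Y,\Psi_t)-\langle(\mathcal AY)\Psi_t\rangle .
$$
We apply equ. (3.2) and integrate over time. The result is
$$
\big(1-C_\ell(t)\big)\|\Psi\|_2\le C\sqrt t\,\big(\|\partial_v(\Psi-f)\|_*+\mathcal D(\Psi-f)\big)+2\|f\|_2 .\tag{3.4}
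$$

Our trial functions will have Schwartz kernels, and will depend only on modes $|p|\le1$, so that the projection in equ. (2.1) does not affect $\partial_vf$. We periodize the kernels and take $L\to\infty$ at fixed $f$. The norms in equ. (3.3) and (3.4) are Riemann sums whose integrands converge uniformly, apart from an explicit factor $1/p^2$ that is integrable in three dimensions. We may therefore work in infinite volume from now on.

For a random field we write $\|X\|^2=\int\langle|X(x)|^2\rangle$. With the notation $\nabla v:\sigma=\partial_lv_i\,\sigma_{il}$ we have $\|\int\nabla v:\sigma\|_*\le\|\sigma\|$. If a force $F$ has Fourier support in $|p|\ge K$, then $\|\int v\cdot F\|_*\le\|F\|/K$.

## 4 Static correlations

We write $g_\lambda(x)=\lambda^{-3}g(x/\lambda)$. All kernels of this type are taken from a fixed bounded set of Schwartz functions with Fourier support in the unit ball. The symbol $\varphi$ denotes a radial kernel whose Fourier transform is one for $|p|\le1/2$.

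Property (S3) implies that for $R\ge\ell'\ge1$
$$
\chi(R)\le C(R/\ell')^2\chi(\ell'),\qquad \sup_a\int_{|x-a|\le R}G\le C\chi(R).\tag{4.1}
$$
We split a kernel into its positive and negative parts, and apply (S2) to each. Covering space by balls of radius $\lambda$ gives, for $\lambda\ge1$,
$$
\|\psi*g_\lambda\|_p\le C\sqrt p\,s(\lambda).\tag{4.2}
$$
Since $\psi=\psi*\varphi_{1/2}$, this also holds for $\lambda<1$ if we set $s(\lambda)=1$ there.

By equ. (4.1), the sequence $\ln[\chi(2^j)/2^{\gamma'j}]$ increases by at most $C$ per step. By (S4), it reaches $(\gamma-\gamma')\ln\xi-C$ at a scale below $\xi$. Its running maximum increases only at regular scales, so there are at least $c\ln\xi$ regular scales below $\xi$. If $\ell'$ is regular, then
$$
s(\lambda)\le Cs(\ell')(\ell'/\lambda)^\Delta\quad\text{for }\lambda\le\ell',\qquad\Delta=(3-\gamma')/2<1 .\tag{4.3}
$$

For regular $\ell'$ we define a *mode* of level $\ell'$, width $\lambda\le\ell'$ and offset $a$ to be the field
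$$
W(x)=\frac{(\psi*g_\lambda)(x+a)}{s(\ell')(\ell'/\lambda)^\Delta}.\tag{4.4}
$$
Every mode satisfies $\|W\|_p\le C\sqrt p$.

The only decorrelation estimate we need is the following. If $X$ is a product of at most four modes of level $\ell'$, with arbitrary offsets, then for $R\ge\ell'$
$$
\|X*\varphi_R-\langle X\rangle\|_8\le C(\ell'/R)^{1/100}.\tag{4.5}
$$

To prove this we use an observation of Newman [18]. Let $F$ and $F'$ have Lipschitz constant $K$ in each of their arguments $X_i$ and $X'_j$, which are averages of $\psi$ with non-negative kernels. The functions $K\sum X_i\pm F$ and $K\sum X_j'\pm F'$ are increasing, so (S1) gives
$$
|\mathrm{Cov}(F,F')|\le K^2\sum_{ij}\mathrm{Cov}(X_i,X'_j).
$$
Write $W_i=W_i^+-W_i^-$ according to the sign of the kernel, and truncate each $W_i$ at $\pm B$, with $B\ge1$. This changes $X$ by at most $C/B$ in $\|\cdot\|_2$, and the truncated product has $K=B^3$. Hence
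$$
|\mathrm{Cov}(X(0),X(x))|\le B^6\sum\mathrm{Cov}(W_i^\pm(0),W_j^\pm(x))+C/B .
$$
We integrate against $|\varphi_R*\varphi_R|(x)$. By equ. (4.1), each covariance on the right contributes at most $Cs(R)^2/s(\ell')^2\le C\ell'/R$. Choosing $B=(R/\ell')^{1/7}$ bounds the variance of $X*\varphi_R$ by $C(\ell'/R)^{1/7}$. Equ. (4.5) follows from $\|\cdot\|_8\le\|\cdot\|_2^{1/7}\|\cdot\|_{16}^{6/7}$.

## 5 Response to a shear flow

In this Section we construct a quadratic observable whose mean rate of change measures the local strain rate.

We use the comoving derivative $D_v=\partial_v+v\cdot\nabla$. It obeys the Leibniz rule, and $D_v\psi=0$. For a mode $W=\psi*k$ of width $\lambda$ and offset $a$,
$$
D_vW(x)=\int d^3y\;\nabla k(y)\cdot[v(x)-v(x-y)]\,\psi(x-y).\tag{5.1}
$$

We decompose $\psi=\sum_{j\ge0}\psi_j$, with $\psi_0+\dots+\psi_j=\psi*\varphi_{2^{-j}\lambda/8}$. For any decaying field $Y$ we can write
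$$
\int Y\,D_vW=\int\nabla v:\sigma_W[Y],\qquad \sigma_W=\sum_j\sigma^{(j)},
$$
where
$$
\begin{aligned}
\sigma^{(0)}_{il}(z)&=\int_0^1dt\int d^3y\;y_l\,\partial_ik(y)\,Y(z+ty)\,\psi_0(z-(1-t)y),\\
\sigma^{(j)}_{il}&=-\partial_l\nabla^{-2}\big[\psi_j\,\partial_i(\check k*Y)\big]\qquad(j\ge1),
\end{aligned}\tag{5.2}
$$
and $\check k(y)=k(-y)$. The first line is the Irving-Kirkwood stress [19], obtained by writing the velocity difference in equ. (5.1) as a line integral of $\nabla v$. The second line follows from $k*\psi_j=0$ and an integration by parts.

For $j\ge1$ the bracket in equ. (5.2) has Fourier support in $2^j/\lambda\le|p|\le2^{j+4}/\lambda$. On this range $\partial_l\nabla^{-2}$ is a convolution with a Schwartz kernel of $L^1$ norm $C2^{-j}\lambda$. It follows that
$$
\sigma_W[Y](z)=\int d\nu\;Y(z+a')\,W'(z),\qquad\int|d\nu|\Big(1+\frac{|a'|+|a''|}{\lambda+|a|}\Big)^{10}\le C\Big(1+\frac{|a|}\lambda\Big).\tag{5.3}
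$$
Here $\nu$ is a deterministic matrix-valued measure, and the $W'$ are modes of the same level as $W$, with offsets $a''$. The term $j\ge1$ has modes of width $2^{-j}\lambda/8$, and it contributes $C2^{-j(1-\Delta)}$ to the bound. The sum over $j$ converges because $\Delta<1$.

Now let $\ell'$ be a large regular scale. Let $e$ be one of the matrices $\mathrm{diag}(1,-1,0)$ and $\hat x\hat y+\hat y\hat x$, both of which have eigenvalues $1,-1,0$. We shear the kernel $g$ of equ. (2.4), and define
$$
g^t(y)=g(\exp(te)y),\qquad Z^t=\psi*g^t_{\ell'}/s(\ell').
$$
The variance of $Z^t$ is
$$
V(t)=\frac1{\chi(\ell')}\int d^3x\,(g*g)\big(\exp(te)x/\ell'\big)\,G(x).
$$
Since $g*g>0$, we have $V(0)\ge c$. For $1/\ell'\le\delta\le1$, the region $|x|\le\delta\ell'$ contributes at most $C\delta^{\gamma'}$ to $V(t)$, by regularity. By (S3), the remaining region contributes at most
$$
C\delta^{-2}\int d^3y\,\frac{(g*g)(y)}{|\exp(-te)y|}.
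$$
This tends to zero as $t\to\infty$, by dominated convergence. We can therefore find a constant $t_*$ such that $V(t_*)\le V(0)/2$ at all large regular scales. Consequently $V'(t)\le-c$ for some $t\le t_*$.

Let $Z=\psi*k$ be the field $Z^t$ for this value of $t$. Up to a constant factor, it is a mode of width $\exp(-t_*)\ell'$ and zero offset. The terms $j\ge1$ in $\sigma_Z[Z]$ have zero mean, and equ. (5.2) gives
$$
m_{il}\equiv2\langle\sigma_Z[Z]_{il}\rangle=2\big\langle Z\;\psi*(y_l\partial_ik)\big\rangle,\qquad e:m=V'(t).
$$

Rotating the kernel by one of the 48 elements $O$ of the cubic group replaces $m$ by $OmO^T$. Under this group the $3\times3$ matrices decompose into four inequivalent, absolutely irreducible representations. Our two choices of $e$ generate the two symmetric traceless ones. By Schur's lemma,
$$
\sum_O(\tau:OeO^T)\,OmO^T=\frac{48}{d_e}\,(e:m)\,\Pi_e\tau ,
$$
where $\Pi_e$ projects on the representation containing $e$, of dimension $d_e$.

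Let $\alpha=(e,O)$ label the rotated fields $Z_\alpha$, and put $E_\alpha=d_e\,OeO^T/(48\,e:m)$. These matrices are bounded. We define
$$
Q=\sum_\alpha E_\alpha\big(Z_\alpha^2-\langle Z_\alpha^2\rangle\big),\qquad T(z)\tau=2\sum_\alpha(\tau:E_\alpha)\,\sigma_{Z_\alpha}[Z_\alpha](z).\tag{5.4}
$$
The random linear map $T$ acts on symmetric traceless matrices. By construction and by equ. (5.3),
$$
\langle T\rangle=1,\qquad\langle|T-1|^2\rangle\le C_T,\tag{5.5}
$$
where $|\cdot|$ is the Hilbert-Schmidt norm and $C_T$ is independent of $\ell'$. The fields $Q$, $T$ and $|T-1|^2$ are superpositions of products of at most four modes, with bounded total weight. Equ. (4.5) therefore applies to each of them.

## 6 Renormalization of the shear viscosity

We now construct the trial function. At each step, fluctuations on a shorter scale take over a fixed fraction of the stress carried by the fluid.

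### Scales and norms

Let $n$ be the integer part of $c_1\sqrt{\ln\xi/\ln\ln\xi}$, and let $M=(\ln\xi)^{C_1n}$. The large constant $C_1$ is fixed below, and $c_1$ is then chosen sufficiently small. Since $n\ln M\le C_1c_1^2\ln\xi$, we can choose regular scales $\ell_1,\dots,\ell_n\le\xi$ such that
$$
\ell_0=\ell,\qquad\ell_{m-1}\ge M^{400}\ell_m,\qquad\ell_n\ge M^{400}.
$$
We write $X\prec Y$ if $X\le(\ln\xi)^{Cn}Y$, with $C$ independent of $C_1$. For example, $(Cn)^{Cn}\prec1$ and $(C\ln M)^n\prec1$.

The stress is localized near the probe. To express this we define
$$
w(x)=\ell^{-3/2}(1+|x|/\ell)^{-4},\qquad |X|_p=\sup_x\|X(x)\|_p/w(x).
$$
Then $\|X\|\le C|X|_2$. Consider a superposition of monomials
$$
X(x)=\int d\nu\;h(x+a_0)\,W_1(x)\cdots W_N(x),\qquad N\le2n+3 .\tag{6.1}
$$
Here $h$ is deterministic, with $|h|+\ell|\nabla h|\le w$. Each $W_i$ is a mode of some level $\ell_{m(i)}$, with offset $a_i$ and width at least $c\,\ell_{m(i)}/M$. Modes of level $\ell_0$ occur only in Section 7, where $\ell$ is regular. Put $r_0=\ell$, $r_m=M\ell_m$ for $m\ge1$, and
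$$
\rho=1+|a_0|/\ell+\max_i|a_i|/r_{m(i)} .
$$
We call $X$ *tame* if $\int|d\nu|\,\rho^{10}\prec1$.

For a tame field $X$ and a stationary field $Y$ we have three estimates:
$$
|X|_8\prec1,\qquad\mathcal D\Big(\int X\Big)\prec M^{-(1-\Delta)},\qquad\Big\|\int Y\,D_vX\Big\|_*\prec M^2\|Y\|_8 .\tag{6.2}
$$
The first follows from Hölder's inequality, which gives $\|W_1\cdots W_N\|_8\le(CN)^{N/2}$, and from $w(x+a_0)\le\rho^4w(x)$.

For the second we differentiate one mode at a time. The gradient acts on the kernel of that mode, and the offset costs a factor $\rho^4$. By equ. (4.3) and $s(1)=1$, the denominator in equ. (4.4) is at least $c\lambda^{-\Delta}$. The gradient of the normalized kernel therefore has $L^1$ norm at most $C\lambda^{\Delta-1}$, and every width satisfies $\lambda\ge M$.

For the third we use the Leibniz rule. Suppose that $D_v$ acts on $W_i$, and let $Y_i$ be the product of $Y$ and the other factors, so that $|Y_i|_4\prec\rho^4\|Y\|_8$. Since $|a_i|/\lambda\le C\rho M^2$, equ. (5.3) gives
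$$
|\sigma_{W_i}[Y_i]|_2\le CM^2\rho^5|Y_i|_4 .
$$
If $D_v$ acts on $h$, we obtain a term $\int v\cdot F$ with $|F|_2\prec\rho^4\|Y\|_8/\ell$. The Sobolev inequality $\|v\|_{L^6}\le C\|\nabla v\|_{L^2}$ gives $\|\int v\cdot F\|_*\le C\ell|F|_2$. Integrating over $\nu$ completes the proof of equ. (6.2).

### The iteration

Any stress $\sigma$ can be replaced by a symmetric traceless stress $\mathcal P\sigma$ without changing $\int\nabla v:\sigma$. In Fourier space,
$$
\mathcal P\sigma=u\otimes\hat p+\hat p\otimes u,\qquad u=(1-\hat p\otimes\hat p)\,\sigma\hat p,\qquad|\mathcal P\sigma|^2\le2|\sigma|^2 .
$$
Let $0\le\beta_m\le1$ be a smooth Fourier cutoff that equals one for $1/(M\ell_m)\le|p|\le M/\ell_m$, and vanishes outside $1/(2M\ell_m)\le|p|\le2M/\ell_m$. The kernel $k_m$ of $\mathcal P\beta_m$ is a sum of $O(\ln M)$ dyadic Schwartz kernels, so
$$
\int|k_m(y)|\,(1+|y|/r_m)^{10}\,d^3y\le C\ln M .\tag{6.3}
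$$

We start from a tame, symmetric traceless stress $\tau_0$. We assume that it has Fourier support in $|p|\le2M/\ell$, and that each monomial contains at most one mode, of level $\ell_0$. Let $Q_m,T_m$ be the fields of equ. (5.4) at scale $\ell_m$, and put $\epsilon=1/(1+2C_T)$. For $m=1,\dots,n$ we define
$$
f_m=\epsilon\int\tau_{m-1}:Q_m,\qquad\tau_m=(1-\epsilon)\tau_{m-1}-\epsilon\,\mathcal P\beta_m\big[(T_m-1)\tau_{m-1}\big].\tag{6.4}
$$

By induction, $\tau_m$ has Fourier support in $|p|\le2M/\ell_m$. The cutoff $\beta_m$ annihilates the terms of $T_m$ with $2^j>4M$, so all remaining modes have admissible widths. A translation by $y$ multiplies $\rho$ by at most $2(1+|y|/r_m)$. By equ. (5.3) and (6.3), each step multiplies $\int|d\nu|\rho^{10}$ by at most $C\ln M$. All the fields $\tau_m$ and $\tau_{m-1}:Q_m$ are therefore tame.

Fix $m$, write $\tau=\tau_{m-1}$, and drop the index on $Q$ and $T$. A bar denotes convolution with $\varphi_R$, where $R=M^{300}\ell_m$. Equ. (4.5) and the Fourier support of $\tau$ give
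$$
\|\bar Q\|_8\le CM^{-3},\qquad|\nabla\tau|_4\prec M/\ell_{m-1}\le M^{-99}/R .\tag{6.5}
$$

We first show that the stress decreases. The two terms of $\tau_m$ have disjoint Fourier supports, so
$$
\|\tau_m\|^2\le(1-\epsilon)^2\|\tau\|^2+2\epsilon^2\int\big\langle|T-1|^2|\tau|^2\big\rangle .
$$
The field $|\tau|^2$ has Fourier support in $|p|\le1/(2R)$. We can therefore replace $|T-1|^2$ by $\overline{|T-1|^2}$ without changing the integral. By equ. (4.5), this field differs from its mean by $CM^{-3}$ in $\|\cdot\|_8$. Using $(1-\epsilon)^2+2C_T\epsilon^2=1-\epsilon$, we find
$$
\|\tau_m\|^2\le(1-\epsilon)\|\tau_{m-1}\|^2+\delta_m,\qquad\delta_m\prec M^{-3}.\tag{6.6}
$$

Next we show that $f_m$ converts $\tau_{m-1}$ into $\tau_m$, up to small errors. The variation $\partial_v\tau$ obeys the same bound on its Fourier support as $\tau$, so
$$
\partial_vf_m=\epsilon\int\big(\tau:\partial_vQ+\bar Q:\partial_v\tau\big).
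$$
Substituting $\partial_v=D_v-v\cdot\nabla$ and integrating by parts gives the exact identity
$$
\int\nabla v:\tau_{m-1}-\partial_vf_m=\int\nabla v:\tau_m-\epsilon\,(I_1+I_2+I_3+I_4),\tag{6.7}
$$
with
$$
\begin{aligned}
I_1&=\int\tau:D_vQ-\int\nabla v:T\tau, & I_2&=\int\bar Q:D_v\tau,\\
I_3&=\int(Q-\bar Q):(v\cdot\nabla)\tau, & I_4&=\int\nabla v:(1-\beta_m)\big[(T-1)\tau\big].
\end{aligned}
$$
We estimate the four terms in turn.

1. The stress in $I_1$ is $2\sum_\alpha\big(\sigma_{Z_\alpha}[(\tau:E_\alpha)Z_\alpha]-(\tau:E_\alpha)\sigma_{Z_\alpha}[Z_\alpha]\big)$. In the representation (5.3) it contains the difference $\tau(z+a')-\tau(z)$, with $a'$ of order $\ell_m$. Hence $\|I_1\|_*\le C\ell_m|\nabla\tau|_4\prec M^{-1}$.
2. Equ. (6.2) and (6.5) give $\|I_2\|_*\prec M^2M^{-3}=M^{-1}$.
3. The force in $I_3$ has Fourier support in $|p|\ge1/(4R)$. Hence $\|I_3\|_*\le CR\,|\nabla\tau|_4\prec M^{-1}$.
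4. The wave numbers $|p|\ge M/\ell_m$ in $I_4$ come only from terms of $T$ with $2^j\ge cM$, whose total weight is $CM^{-(1-\Delta)}$. For $|p|\le1/(M\ell_m)$ we can replace $T-1$ by $(T-1)*\varphi_{M\ell_m/4}$, and use equ. (4.5) and (5.5). Hence $\|I_4\|_*\prec M^{-(1-\Delta)}+M^{-1/100}$.

Finally, $f_m=\epsilon\int\tau:\bar Q$, so that $\|f_m\|_2\prec\ell^{3/2}M^{-3}$. The quantity $\mathcal D(f_m)$ is bounded by equ. (6.2).

Every error is at most $(\ln\xi)^{Cn}M^{-c}$, with $C$ and $c$ independent of $C_1$. We now fix $C_1$ so large that the sum of the errors is negligible compared to $e^{-2n}$. Summing equ. (6.7) over $m$ and iterating equ. (6.6), we find that $f=\sum_mf_m$ satisfies
$$
\Big\|\int\nabla v:\tau_0-\partial_vf\Big\|_*\le(1-\epsilon)^{n/2}\|\tau_0\|+e^{-n},\qquad\mathcal D(f)\le e^{-n},\qquad\|f\|_2\le\ell^{3/2}e^{-n}.\tag{6.8}
$$

To bound the viscosity we take $\tau_0=\mathcal P\sigma$, with $\sigma_{il}=-\partial_l\nabla^{-2}b_i$. This stress is $\ell^{-3/2}$ times a fixed Schwartz function of $x/\ell$, and it is tame. It satisfies $\int\nabla v:\tau_0=\int b\cdot v$ and $\|\tau_0\|\le\sqrt2$. Equ. (3.3) and (6.8) give $\eta_R\ge C^{-1}e^{cn}$, which is equ. (2.6).

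## 7 Relaxation of the order parameter

In this Section $\ell$ is regular. With $h(x)=\ell^{-3/2}g(x/\ell)$ we have
$$
\partial_v\Psi=\int v\cdot F,\qquad F=\psi\nabla h/s(\ell).
$$
The positivity of $G$ and $g*g$ gives $\langle\Psi^2\rangle\ge c\ell^3$. Equ. (4.3) gives $\mathcal D(\Psi)\le C/(\ell s(\ell))\le C\ell^{\Delta-1}\le e^{-n}$.

We decompose $\psi$ as in Section 5, with $\lambda=\ell$, and correspondingly write $F=\sum_jF_j$. For $j\ge1$ the force $F_j$ has wave numbers of order $2^j/\ell$, and $\|F_j\|\le C2^{j\Delta}/\ell$. It contributes at most $C2^{-j(1-\Delta)}$ to $\|\partial_v\Psi\|_*$.

The Fourier transform of $F_0$ is supported in $|p|\le9/\ell$, and its mean square is at most $C\ell$. Its wave numbers $|p|\le K$ therefore contribute at most $C\ell K$ to $\|\partial_v\Psi\|_*^2$. In particular, $\|\partial_v\Psi\|_*\le C$.

Let $\beta_0$ be a smooth cutoff to the range $2^{-n}/\ell\le|p|\le2^n/\ell$, and define
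$$
\tau_0=\mathcal P\beta_0\sigma,\qquad\sigma_{il}=-\partial_l\nabla^{-2}F_i .
$$
The preceding estimates give
$$
\|\tau_0\|\le C,\qquad\Big\|\partial_v\Psi-\int\nabla v:\tau_0\Big\|_*\le C\big(2^{-n(1-\Delta)}+2^{-n/2}\big).\tag{7.1}
$$

Only the terms with $j\le n+C$ contribute to $\tau_0$. The kernel of $\beta_0\nabla\nabla^{-2}$ has $L^1$ norm at most $C2^n\ell$, and it decays rapidly beyond the distance $2^n\ell$. The stress $\tau_0$ is therefore of the form (6.1), with one mode of level $\ell$ and $\int|d\nu|\rho^{10}\le C^n$. Since $2^n\le M$, it is an admissible starting point for the iteration.

Equ. (6.8) and (7.1) now provide a trial function with
$$
\|\partial_v(\Psi-f)\|_*+\mathcal D(\Psi-f)\le Ce^{-cn},\qquad\|f\|_2\le\ell^{3/2}e^{-n}.
$$
Inserting these bounds into equ. (3.4) gives equ. (2.7). This completes the proof of Result 2.

## 8 Conclusions and outlook

We have shown that bounded multiplicative noise cannot change the scaling of the viscosity or of integrated relaxation times in model H. This extends the one-loop conclusion of [11] to arbitrary coupling and to interacting free energies.

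We have also shown that, at the Ising critical point, the viscosity diverges faster than any power of the logarithm. The Kawasaki approximation with a fixed viscosity overestimates the relaxation rate by an unbounded factor. The proof uses neither dynamic scaling nor the existence of static critical exponents.

Our result falls short of $x_\eta>0$. The iteration gains a constant factor at each step, and would give a power law if the ratio of successive scales could be kept fixed. We need a growing ratio because the errors are bounded by higher moments of the stress, and because they are not reduced at later steps. We have not obtained an upper bound on the viscosity, or the relation $z=3+x_\eta$.

The free energy in our Ising example is that of the coarse-grained spin distribution. We have not verified (S1)–(S4) for a quartic free energy with a sharp momentum cutoff. It would also be interesting to include sound modes, and to study two dimensions, where the Sobolev inequality used in Section 6 fails.

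## A The Ising critical point

In this appendix we construct a field that satisfies (S1)–(S4). Let $\phi_y=\pm1$ be the nearest neighbor Ising model on $\mathbb Z^3$ at its critical temperature. Let $G_I$ be its two-point function, and $\chi_I(r)=\sum_{|y|\le r}G_I(y)$. We use the following theorems.

1. Increasing functions of the spins have non-negative covariance [20].
2. If $X$ is a linear combination of spins with non-negative coefficients, then $\langle X^{2k}\rangle\le(2k-1)!!\,\langle X^2\rangle^k$ [21].
3. If $|y|_\infty\ge3|y'|_\infty$, then $G_I(y)\le G_I(y')$ [22, 23].
4. For $R\ge r\ge1$, $\chi_I(R)/R^2\le C\chi_I(r)/r^2$. This is the sliding-scale infrared bound [23].
5. The bubble diagram diverges, $\sum_yG_I(y)^2=\infty$ [24].

Item 3 gives $G_I(y)\le C\chi_I(|y|)/|y|^3$. Together with item 4 this implies
$$
G_I(y)\le C\chi_I(r)/(r^2|y|)\qquad\text{for }|y|\ge r\ge1 .\tag{A.1}
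$$

It also implies $\sum_yG_I^2\le1+C\sum_j\chi_I(2^j)^2\,2^{-3j}$. Fix $1<\gamma<3/2$, and let $A_j=\log_2\chi_I(2^j)-\gamma j$. By item 5 there is a $\delta>0$ such that $A_J\ge\delta J$ for infinitely many $J$. By item 4, $A_{j+1}\le A_j+C$.

For each such $J$, let $j$ minimize $A$ on the interval $[\sqrt J,J]$. Then $A_j\le C\sqrt J$, so both $j$ and $J-j$ tend to infinity. We obtain a sequence of block sizes $B=2^j\to\infty$ for which
$$
\chi_I(B\ell)\ge c\,\ell^\gamma\chi_I(B)\qquad\text{for }1\le\ell\le2^{J-j}.\tag{A.2}
$$

Let $g\ge0$ be a non-zero radial Schwartz function with Fourier support in the unit ball. We define the block spin field
$$
\psi_B(x)=N_B\sum_yg(x-y/B)\,\phi_y ,
$$
with $N_B$ chosen so that $\chi(1)=1$. Items 1 and 2 give (S1) and (S2). By Poisson summation, the covariance of $\psi_B$ is
$$
G(x)=N_B^2B^3\sum_y(g*g)(x-y/B)\,G_I(y).
$$
Using item 4 and $g*g>0$, we find that $\chi(\ell)$ is bounded above and below by constant multiples of $\chi_I(B\ell)/\chi_I(B)$, for all $\ell\geq 1$.

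To obtain (S3) we split the sum at $|y|=B|x|/2$. For large $y$ we use equ. (A.1). For small $y$ we use item 4 and the rapid decay of $g*g$. The constants are independent of $B$.

The fields $\psi_B$ are band limited and have uniformly bounded moments. A subsequence therefore converges in distribution, together with all moments. The limit is invariant under continuous translations and under the cubic group. It satisfies (S1)–(S3), and by equ. (A.2) it satisfies (S4) for every $\xi\ge1$. If the block spin field has a unique limit as $B\to\infty$, as is expected, then it is this field.

Result 2 holds for any family of periodic distributions, of the type described in Section 2, that converges locally to this limit. Such a family can be constructed as follows. We restrict the field to a box of side $L$, continue it periodically, and apply a uniformly random translation. We convolve with $\varphi_{1/2}$ and remove the zero mode, whose variance is at most $C/L$. Finally, we condition on a sufficiently large ball in field space, and add Gaussian noise of sufficiently small variance to each mode. The resulting distribution is $e^{-\mathcal F[\psi]}$, where $\mathcal F$ is smooth and translation invariant, grows quadratically, and has a linearly bounded gradient. Its $n$-point functions converge to those of the limiting field.
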